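\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Homo Economicus or Boltzmann:\\ What the Slutsky Conditions Reveal about Bounded Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A consumer who draws baskets from a Boltzmann-Gibbs distribution has a symmetric Slutsky matrix, just like a utility maximizer. We prove a converse. Consider any smooth rule that responds to incentives and turns utility differences on the budget hyperplane into a mean demand for three or more goods. If its Slutsky matrix is symmetric and negative semi-definite for every increasing, strictly concave utility, only two cases are possible. Either the rule maximizes utility plus a fixed bias, or it gives the mean of a Boltzmann-Gibbs distribution whose intensity of choice and prior are independent of prices and budget. No noise model, dynamics or independence axiom is assumed. Under a boundedness condition, symmetry alone characterizes the two families, with the prior then allowed to be signed. We also show that herding among identical, boundedly rational agents breaks the symmetry of the aggregate matrix at arbitrarily weak coupling, with or without detailed balance.
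\end{abstract}

\maketitle

\section*{Introduction}

Few predictions of economic theory are as sharp as those concerning the Slutsky matrix, which records how consumption reacts to compensated price changes. For a utility maximizer this matrix is symmetric and negative semi-definite, and any sufficiently regular demand with these two properties can be derived from a utility~\cite{slutsky,samuelson,hurwicz}. When the data agree, as they do for symmetry in the single-person households of Ref.~\cite{browning}, it is tempting to conclude that people optimize (see the debate in Ref.~\cite{ekeland}). Departures from the two conditions have accordingly been used to model and to measure bounded rationality~\cite{gabaix,aguiar}.

This reading has long been contested. Becker noticed that random choice under a budget constraint already produces downward-sloping demand~\cite{becker}, and a law of demand holds for choice rules of Luce's type~\cite{luce,cmmr}. Garnier-Brun, Bouchaud and Benzaquen~\cite{gbb} showed, through a fluctuation-response formula, that the mean demand of a Boltzmann-Gibbs consumer has an exactly symmetric Slutsky matrix at any intensity of choice. Bhandari~\cite{bhandari} obtains both conditions when the budget is imposed on average. These results leave open how many forms of bounded rationality pass the test. If almost all of them do, the Slutsky conditions say little about behaviour. If very few do, one would like the list.

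Much less is known in this direction. For populations of maximizers, symmetry of mean demand is a condition on the covariance between consumption and income effects~\cite{jerison,lewbel}. It holds for general additive noise when utility has a special form, such as quasi-linearity~\cite{anderson} or perfect substitution~\cite{dube}. The role of income effects in discrete choice is analysed in Ref.~\cite{bhattacharya}, and Refs.~\cite{maes,kono,gunsilius} ask whether individual symmetry can be detected in cross-sections. The Boltzmann distribution itself has several axiomatic characterizations, which start from an independence property across menus or across systems~\cite{luce,tests,tamuz}. Closest to our work is that of Ahn, Echenique and Saito~\cite{ahn}, who characterize Luce's rule from average choices on finite menus by a path independence axiom. The idea that collinearity of averages forces a weighted-mean formula appears there and in Ref.~\cite{billot}. To our knowledge, the rules that pass the Slutsky test have not been classified.

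In this paper we give such a classification. We consider an arbitrary rule that converts a utility function into a mean demand, and require it to pass the test whatever the utility. Under three general hypotheses, the only solutions are exact optimization and the Boltzmann-Gibbs rule. The exponential weights, the constancy of the intensity of choice and the price independence of the prior are all conclusions. The example of Ref.~\cite{gbb} is therefore, up to the choice of prior, the only noisy one.

Section~\ref{sec:rules} defines choice rules and the two families. Section~\ref{sec:main} states the classification and its consequences for random utility models. Interacting and heterogeneous populations are treated in Section~\ref{sec:crowds}. Section~\ref{sec:discussion} examines the hypotheses, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\section{Choice Rules}
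\label{sec:rules}

\subsection{Setting}

There are $M\ge3$ goods. To avoid conditions at infinity, baskets lie in a box $K=[0,L]^M$ of arbitrary size. Prices $p$ and budget $w$ enter through $q=p/w\in Q=(1/L,\infty)^M$, and the consumer picks a basket in
\[
B_q=\{x\ge0:\ q\cdot x=1\}.
\]
Let $\cU_{\rm inc}$ be the set of $u\in C^\infty(K)$ with positive first derivatives, and $\cU_{\rm conc}$ the subset with negative definite Hessian. Throughout, $\cU$ is either of these two open convex sets.

A \emph{rule} assigns a mean basket $m(q,u)\in B_q$ to each $(q,u)\in Q\times\cU$. Its response to a change of tastes $\varphi\in C^\infty(K)$ is
\begin{equation}
T(\varphi)=\frac{\dd}{\dd t}\,m(q,u+t\varphi)\Big|_{t=0}.
\end{equation}
We make three hypotheses.
\begin{description}
\item[(H1)] Only utility differences on the budget matter: $m(q,u)=m(q,u')$ if $u-u'$ is constant on $B_q$.
\item[(H2)] The rule is smooth: its iterated directional derivatives in $(q,u)$ exist and are jointly continuous for the $C^\infty$ topology~\cite{hamilton}.
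\item[(H3)] The rule responds to incentives: $h\cdot T(h\cdot x)>0$ for every $h\in\R^M$ not parallel to $q$.
\end{description}
Hypothesis (H3) says that a small bonus on some combination of goods increases the consumption of that combination.

Hypothesis (H1) holds for additive random utility on $B_q$, whatever the law of the noise. It holds for the stationary state of any ergodic exchange dynamics on $B_q$ driven by utility differences, reversible or not. It also holds for mixtures of such agents, and for interacting populations with a common budget. The rule may depend on $q$ in any smooth way. A fixed utility term such as $\sum_ik_i\log x_i$, which keeps a maximizer away from corners, is counted as part of the rule.

As in Ref.~\cite{gbb}, the Slutsky matrix is that of mean demand, $S_{ij}=\partial_{p_j}m_i+m_j\partial_wm_i$. In units where $w=1$,
\begin{equation}
S_{ij}=\frac{\partial m_i}{\partial q_j}-m_j\,q\cdot\nabla_qm_i .
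\label{eq:S}
\end{equation}
The budget constraint gives $Sq=S^\top q=0$.

\subsection{Two Families}

We call a rule \emph{optimizing} if there are an open set $\cX$ of positive baskets and a function $u_0\in C^\infty(\cX)$ such that, for all $(q,u)$,
\begin{equation}
m(q,u)=\underset{x\in B_q\cap\cX}{\operatorname{argmax}}\ [u(x)+u_0(x)] .
\label{eq:opt}
\end{equation}
We call it \emph{Gibbs} if there are a constant $\beta\ne0$ and a prior $\rho$ such that, for all $(q,u)$,
\begin{equation}
m(q,u)=\frac{\int x\,\e^{\beta u(x)}\rho_q(\dd x)}{\int\e^{\beta u(x)}\rho_q(\dd x)},
\label{eq:gibbs}
\end{equation}
with a nonzero denominator. Here a \emph{prior} is a family of finite signed measures $\rho_q$ on $B_q$, with $(q,f)\mapsto\rho_q(f)=\int f\,\dd\rho_q$ smooth, such that the one-form
\begin{equation}
\omega_f=\sum_i\rho_q(fx_i)\,\dd q_i
\label{eq:omega}
\end{equation}
is closed for every $f\in C^\infty(K)$.

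Closedness expresses independence of prices. A positive prior is always the family of slices of a single measure $R$ on baskets, so that Eq.~\eqref{eq:gibbs} is the mean of $\e^{\beta u}R$ conditioned on the budget (Appendix~\ref{app:converse}). The basic example is
\begin{equation}
\rho_q(\dd x)=r(x)\,\delta(q\cdot x-1)\,\dd x,
\label{eq:density}
\end{equation}
for which $\omega_f$ is minus the differential of $\int_{q\cdot x\le1}fr\,\dd x$. The flat prior $r=1$ gives the model of Ref.~\cite{gbb}.

\section{Rigidity of the Slutsky Conditions}
\label{sec:main}

\subsection{An Alignment Relation}

Adding $(q\cdot x-1)\lambda(x)$ to the utility changes nothing on $B_q$, but raises the marginal utility of money at the basket $x$ by $\lambda(x)$. The effect on the Slutsky matrix is governed by
\begin{equation}
\Sigma_{ij}(\lambda)=T_i\big((x_j-m_j)\,\lambda\big).
\end{equation}

\begin{lemma}\label{lem:align}
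Fix $(q,u)$ and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] If $u'=u+(q\cdot x-1)\lambda\in\cU$ with $\lambda$ smooth, then
\[
S(q,u')=S(q,u)-\Sigma(\lambda).
\]
\item[(ii)] If $S(q,\cdot)$ is symmetric near $u$ then, as distributions,
\begin{equation}
(x_j-m_j)\,T_i=(x_i-m_i)\,T_j .
\label{eq:align}
\end{equation}
\item[(iii)] If $S(q,\cdot)$ is negative semi-definite on $\cU$, then $\xi\cdot\Sigma(\lambda)\xi\ge0$ for all $\xi\in\R^M$ and all $\lambda\ge0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:align}. We call Eq.~\eqref{eq:align} the \emph{alignment relation}. It says that when one basket becomes more attractive, mean demand moves along the straight line joining it to that basket.

A rule is \emph{tame} if at each $(q,u)$ there is a $C$ with $|\Sigma(\lambda)|\le C\sup|\lambda|$, that is, if the entries of $\Sigma$ are measures. It is \emph{noisy} if $T$ itself is a measure at each $(q,u)$. Noisy rules and optimizing rules are tame. By Lemma~\ref{lem:align}, so is every rule that satisfies both Slutsky conditions, because a positive distribution is a measure.

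\subsection{The Classification}

\begin{theorem}\label{thm:main}
Let $M\ge3$ and let $m$ satisfy {\rm(H1)--(H3)}.
\begin{enumerate}
\item[(a)] If $S$ is symmetric and negative semi-definite for all $(q,u)$, then $m$ is either optimizing, or Gibbs with $\beta>0$ and a positive prior.
\item[(b)] If $m$ is tame, then $S$ is symmetric for all $(q,u)$ if and only if $m$ is optimizing or Gibbs.
\item[(c)] If $m$ is tame, $\cU=\cU_{\rm inc}$, and $S$ is symmetric for all $(q,u)$, then $m$ is Gibbs with $\beta>0$ and a positive prior.
\end{enumerate}
\end{theorem}

Both cases of (a) occur. The first contains the classical consumer. For the second, we show in Appendix~\ref{app:converse} that $S$ is negative semi-definite for every $\beta>0$ when the density $r$ in Eq.~\eqref{eq:density} is non-decreasing. This includes the flat prior.

The proof starts on a single budget (Appendix~\ref{app:single}) and looks at the baskets whose utility affects demand, namely the support of $T$. If they do not all lie on a line through $m$, alignment and the equality of mixed derivatives force exponential weights. If the support is $m$ alone, the rule is a first-order condition. The intermediate case turns out to be contradictory, so there is no hybrid between the two families. Appendix~\ref{app:vary} then lets the budget vary and shows that $\beta$, the prior and the bias cannot depend on prices.

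When symmetry fails, it typically fails for most utilities. Suppose that a tame rule lies outside the two families and that $S$ is real-analytic along segments of $\cU$. By (b), $S-S^\top$ does not vanish identically at some budget. At that budget it is then nonzero on an open dense set of utilities.

\subsection{Random Utility and the Law of Demand}

For noisy rules, the compensated law of demand alone already has most of this force.

\begin{corollary}\label{cor:law}
Let a noisy rule satisfy {\rm(H1)--(H3)}. If at some budget $q$ one has $\xi\cdot S\xi\le0$ for all $\xi$ and all $u\in\cU$, then Eq.~\eqref{eq:gibbs} holds on that budget for some $\beta>0$ and some measure $\rho_q\ge0$.
\end{corollary}

\begin{proof}
Write $T=\tau|T|$, where $|T|$ is the total variation measure. By Lemma~\ref{lem:align}(iii), for $|T|$-almost every $x$ we have $(\xi\cdot\tau)\,\xi\cdot(x-m)\ge0$ for all rational, hence all real, $\xi$. Thus $\tau$ is a positive multiple of $x-m$ for $x\neq m$, and Eq.~\eqref{eq:align} holds. Proposition~\ref{prop:single} in Appendix~\ref{app:single} applies, and its second case is excluded because $T$ is a measure. The signs follow from Appendix~\ref{app:signs}.
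\end{proof}

The Slutsky matrix only involves the mean. In additive random utility and perturbed utility models, however, the choice distribution $P_u$ on $B_q$ is the derivative of a surplus functional: $P_u(\varphi)=D_\varphi\mathcal W(u)$, where $D_\varphi$ is the derivative in the direction $\varphi$ (see Ref.~\cite{anderson} for random utility). The whole distribution is then determined.

\begin{corollary}
In the Gibbs case of Theorem~\ref{thm:main}(a) or (c), suppose that $m$ is the mean of a probability $P_u$ that derives from a smooth surplus. Suppose also that $m(q,u+tx_1)$ tends to a vertex of $B_q$ as $t\to\infty$. Then $P_u$ is the Gibbs measure $\pi_u\propto\e^{\beta u}\rho_q$.
\end{corollary}

\begin{proof}
We have $D_{x_1}P_u(\varphi)=D_\varphi m_1=D_{x_1}\pi_u(\varphi)$. Hence $P-\pi$ is constant along $u+tx_1$. As $t\to\infty$ both probabilities converge to the point mass at the vertex, so the constant is zero.
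\end{proof}

For a concrete case, let each consumer spend the whole budget on one good, chosen by additive random utility with a fixed noise law, under (H2) and (H3). For perfect substitutes, mean demand is integrable for general noise~\cite{dube}. By Theorem~\ref{thm:main}(b), this remains true for all utilities only if the choice probabilities are logit. Indeed $T$, and hence $\rho_q$, is carried by the vertices of $B_q$, and the mean determines their probabilities. Probit and non-trivial nested logit models therefore fail the test.

\section{Consequences for Crowds}
\label{sec:crowds}

We now apply the alignment relation to three extensions raised in Ref.~\cite{gbb}. In each of them the agents have the same budget and flat priors, $m$ is the mean basket per agent, and $S$ is the aggregate Slutsky matrix. By Lemma~\ref{lem:align}(ii), a failure of alignment at $u$ produces asymmetry at utilities arbitrarily close to $u$.

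\subsection{Hamiltonian Interactions}

Give $N$ identical agents the weight $\exp\beta[\sum_\alpha u(x^\alpha)+I]$, where $I(x^1,\dots,x^N)$ is continuous and invariant under permutations. Then
\[
T(\varphi)=\beta\Big\langle\varphi(x^1)\sum_\alpha(x^\alpha-m)\Big\rangle .
\]
Alignment holds if and only if the conditional mean $b(x)=\langle x^2-m\,|\,x^1=x\rangle$ is parallel to $x-m$.

This fails in the simplest example. Take $N=2$ and $I=Jx^1_1x^2_1$ with $J\ne0$, so that $b$ depends on $x_1$ only. On a slice of $B_q$ where $x_1$ has a fixed interior value other than $m_1$, the vectors $x-m$ are not all parallel. Alignment would thus force $b=0$. But $\dd b_1/\dd x_1$ equals $\beta J$ times a positive conditional variance.

This corrects the statement in Sec.~II\,D of Ref.~\cite{gbb} that the aggregate matrix of identical agents is symmetric at every $\beta$. In the formula given there, the term $\partial_{w^\gamma}\langle x_i^\alpha x_j^\gamma\rangle_c$ need not be symmetric in $i,j$ when $\alpha\ne\gamma$. It vanishes as $\beta\to\infty$, which is the limit in which that paper computes the aggregate matrix.

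\subsection{Selfish Herding}

Suppose instead that each member of a large population reacts to the average basket and ignores its own influence on others. No Hamiltonian need exist. A stationary state solves
\begin{equation}
\begin{aligned}
\pi(\dd x)&\propto\e^{\beta[u(x)+J(x,m)]}\,\delta(q\cdot x-1)\,\dd x,\\
m&=\pi(x).
\end{aligned}
\label{eq:mf}
\end{equation}
We allow $J$ to be smooth, or of the form $\sum_iJ_i(m)\log x_i$ with $J_i$ smooth and positive, as in Ref.~\cite{gbb}. A solution is \emph{regular} if the implicit function theorem applies to it. It has \emph{feedback} if some derivative of $J(x,m)$ with respect to $m$, in a direction tangent to $B_q$, is not constant in $x\in B_q$.

\begin{proposition}\label{prop:herd}
Let $0<\beta<\infty$ and consider a regular solution with feedback at $(q,u)$. On its branch, $S$ is asymmetric for utilities arbitrarily close to $u$. There is also a utility in $\cU$, arbitrarily close to $u$ on $B_q$, for which $\xi\cdot S\xi>0$ for some $\xi$.
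\end{proposition}

The proof is in Appendix~\ref{app:herd}. The interaction can be arbitrarily weak, so no phase transition is needed.

\subsection{Unequal Intensities of Choice}

Finally, mix non-interacting Gibbs consumers with distinct intensities $\beta_1,\dots,\beta_n>0$ in proportions $\nu_k>0$, and take $u\in\cU_{\rm conc}$. Let $\pi_k$ and $m^{(k)}$ be their densities and means. Then $T$ has density $\sum_k\nu_k\beta_k\pi_k(x)(x-m^{(k)})$, so alignment requires
\[
\sum_k\nu_k\beta_k\pi_k(x)\,(m-m^{(k)})
\]
to be parallel to $x-m$. This vector depends on $x$ only through $u(x)$. The regular level sets of $u$ in $B_q$ are curved, so it must vanish. The functions $t\mapsto\e^{\beta_kt}$ are linearly independent, whence $m^{(k)}=m$ for all $k$. Alignment thus fails as soon as two types have different mean baskets, although each type passes the Slutsky test on its own.

\section{Discussion}
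\label{sec:discussion}

\subsection{Role of the Hypotheses}

With two goods every rule has a symmetric Slutsky matrix, so $M\ge3$ is necessary. Without (H3), any rational demand that ignores $u$ would qualify, for instance that of Becker's impulsive consumer.

Both parts of (H1) are needed. If utility levels may matter, the weight $\e^{\beta u}$ can be replaced by any smooth, positive, increasing function of $u$. If baskets strictly inside the budget set may matter, one can take
\[
m=\frac{\nabla_qV}{q\cdot\nabla_qV},\qquad V=\sum_k\log\int_{q\cdot x\le1}\e^{\beta_ku}\,\dd x .
\]
This mixture of Gibbs means has a symmetric Slutsky matrix, by Eq.~\eqref{eq:frob} below.

Smoothness excludes corner solutions and mean-field transition points. We have not determined whether tameness can be removed from parts (b) and (c). Part (a) does not assume it.

\subsection{One Consumer vs.\ One Rule}

Theorem~\ref{thm:main} concerns a mechanism of choice applied to many utilities. For a particular utility, other mechanisms can give a symmetric matrix, as additive noise does with quasi-linear preferences. Such examples rely on a relation between the marginal utilities of money at different baskets, which Lemma~\ref{lem:align} lets us perturb freely. The theorem identifies the explanations of the Slutsky conditions that need no such restriction on tastes.

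\section{Conclusion}
\label{sec:conclusion}

Among smooth, responsive rules driven by utility differences on the budget hyperplane, only optimization and the Boltzmann-Gibbs rule satisfy the Slutsky conditions for all utilities. These conditions cannot establish that consumers are fully rational, but they do fix the form that noise can take in mean demand. They also give the Boltzmann-Gibbs rule a foundation internal to demand theory.

A natural next step is to classify the rules whose Slutsky matrix is symmetric up to a term of rank one, the pattern reported for couples~\cite{browning}. On the empirical side, the alignment relation can be tested at fixed prices: reward baskets close to a chosen one, and check whether mean demand moves straight towards it.

\clearpage
\onecolumngrid
\appendix

\section{The Alignment Relation}
\label{app:align}

We prove Lemma~\ref{lem:align}.

(i) On $B_{q'}$ we have $q\cdot x-1=(q-q')\cdot x$. For $q'$ near $q$, (H1) therefore gives
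\[
m(q',u')=m\big(q',\,u+\lambda\,(q-q')\cdot x\big).
\]
Differentiate at $q'=q$. Passing from $u$ to $u'$ leaves $m$ unchanged, changes $\partial_{q_j}m$ by $-T(\lambda x_j)$, and changes $q\cdot\nabla_qm$ by $-T(\lambda\,q\cdot x)=-T(\lambda)$. Substitution in Eq.~\eqref{eq:S} gives the claim.

(ii) Since $\cU$ is open, (i) applies to a small multiple of any $\lambda$. Hence $\Sigma(\lambda)$ is symmetric for all $\lambda$, which is Eq.~\eqref{eq:align}.

(iii) We must realize large $\lambda$ without leaving $\cU$. Let $\lambda>0$ on $K$, take $0<\eta<\min\lambda$, and put $s=q\cdot x-1$. Choose a smooth $f:\R\to\R$ with $f(0)=0$ and $f'(0)=1$, whose derivative is non-negative, supported in $[-2,2]$ and non-increasing on $[-1,\infty)$. Choose a smooth $H$ with $H(0)=0$, $H'(0)=\eta$, $H'>0$, $H''<0$, and $H''<-(\max\lambda)|f''|$ on $[-2,-1]$. Then $(\lambda-\eta)f''+H''<0$ everywhere. Set
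\[
u_\varepsilon=u+\varepsilon\big[(\lambda-\eta)f(s/\varepsilon)+H(s/\varepsilon)\big].
\]
Uniformly on $K$,
\begin{align*}
\nabla u_\varepsilon&=\nabla u+\big[(\lambda-\eta)f'+H'\big]q+O(\varepsilon),\\
\nabla^2u_\varepsilon&=\nabla^2u+f'\,(\nabla\lambda\otimes q+q\otimes\nabla\lambda)+\varepsilon^{-1}\big[(\lambda-\eta)f''+H''\big]\,q\otimes q+O(\varepsilon).
\end{align*}
The gradient is positive for small $\varepsilon$. The cross term in the Hessian is present only where $|s|\le2\varepsilon$. There the coefficient of $q\otimes q$ is at most $-C/\varepsilon$ with $C>0$, so Young's inequality absorbs the cross term when $\nabla^2u$ is negative definite. Thus $u_\varepsilon\in\cU$ for small $\varepsilon$.

Moreover $u_\varepsilon-u=s\lambda'$, with $\lambda'$ smooth and equal to $\lambda$ on $B_q$. By (i), $S(q,u)-\Sigma(\lambda)$ is negative semi-definite. Replace $\lambda$ by $t\lambda$ and let $t\to\infty$. The case $\lambda\ge0$ follows by continuity.

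\section{A Single Budget}
\label{app:single}

\subsection{Notation and Statement}

Fix $q$ and use $y=(x_1,\dots,x_d)$, with $d=M-1\ge2$, as coordinates on $B_q$, which becomes a simplex $Y$. Let $\cV$ be the set of $v\in C^\infty(\R^d)$ that coincide on $Y$ with some $u\in\cU$. It is open and convex. It is stable under addition of affine functions, because $u+h\cdot y+t(q\cdot x-1)\in\cU$ for large $t$. The rule becomes a smooth map $m:\cV\to Y$, and $T$ an $\R^d$-valued distribution supported in $Y$ with $T(1)=0$.

We write $a=y-m(v)$ and $v_h=v+h\cdot y$. The symbol $D_\psi$ denotes the derivative with respect to $v$ in the direction $\psi$. On a distribution it acts at fixed test function. We abbreviate $D_k=D_{y_k}$ and set $\chi_{ik}=D_km_i=T_i(a_k)$.

\begin{proposition}\label{prop:single}
Assume {\rm(H1)--(H3)}, and suppose that for every $v$ the distributions $a_jT_i$ are measures, symmetric in $i,j$. Then one of the following holds.
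\begin{enumerate}
\item[(G)] There are $\beta\ne0$ and a finite signed measure $\rho$ on $Y$ such that $\rho(\e^{\beta v})\neq0$ and $m(v)=\rho(y\e^{\beta v})/\rho(\e^{\beta v})$ for all $v\in\cV$.
\item[(O)] For all $v\in\cV$ and all $\varphi$, $T(\varphi)=\chi\nabla\varphi(m)$.
\end{enumerate}
\end{proposition}

Under these hypotheses $\chi$ is symmetric and, by (H3), positive definite. Hence $h\mapsto m(v_h)$ is the gradient of the strictly convex function
\[
W_v(h)=\int_0^1h\cdot m(v_{th})\,\dd t .
\]
This gradient map is injective and open. It is bounded, so it is not affine.

We use two standard facts~\cite{hormander}. A separately continuous bilinear form on test functions is a distribution in two variables. A distribution supported at a point is a finite combination of derivatives of the point mass.

Call a test function \emph{remote} if its support is compact and avoids $m(v)$. It is then also remote for all nearby $v$. On $\R^d\setminus\{m\}$, alignment gives
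\[
T=a\,c,\qquad c=\frac{a\cdot T}{|a|^2},
\]
where $c$ is a scalar Radon measure depending smoothly on $v$. Let $F_v$ be its support in $\R^d\setminus\{m\}$. Call $v$ \emph{spread} if $F_v$ contains two points that are not collinear with $m(v)$. Being spread and having $F_v\ne\emptyset$ are both open conditions, since $c(\varphi)\ne0$ is one.

\begin{lemma}\label{lem:move}
Let $G$ be smooth on an open set where $F_v\ne\emptyset$. If $D_\psi G=0$ at every point of this set for every remote $\psi$, then $G$ is locally constant.
\end{lemma}

\begin{proof}
The distribution $DG(v)$ is supported at $m(v)$. Choose a remote $\psi$ with $T(\psi)\ne0$, and a small $t$, so that $m(v+t\psi)\ne m(v)$. For $v'$ near $v$, the function $\psi$ stays remote between $v'$ and $v'+t\psi$, so $G(v')=G(v'+t\psi)$. Hence $DG(v)=DG(v+t\psi)$. These two distributions have disjoint supports, so they vanish.
\end{proof}

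\subsection{The Spread Case}

Suppose that some $v$ is spread. We prove (G). Steps 1 to 5 take place in a small convex neighbourhood of $v$.

\emph{Step 1: second derivatives.} For remote $\varphi,\psi$ define
\[
\Lambda(\varphi,\psi)=D_\psi c(\varphi)+c(\varphi)c(\psi),
\]
a distribution in two variables $y,y'\ne m$. Put $a'=y'-m$. Differentiating $T(\varphi)=c(y\varphi)-m\,c(\varphi)$ gives
\[
D^2m(\varphi,\psi)=\Lambda(a\varphi,\psi)-c(a\varphi)c(\psi)-c(\varphi)c(a\psi).
\]
The left side is symmetric in $\varphi,\psi$, so $a\,\Lambda(y,y')=a'\Lambda(y',y)$. Taking the exterior product with $a'$,
\begin{equation}
(a\wedge a')\,\Lambda=0 .
\label{eq:wedge}
\end{equation}
In particular $\Lambda$ vanishes on the open set $\Omega=\{a\wedge a'\ne0\}$.

\emph{Step 2: the intensity of choice.} The quantity $D_kT_i(\varphi)=D_\varphi\chi_{ik}$ is symmetric in $i,k$. For remote $\varphi$ it equals $(D_kc)(a_i\varphi)-\chi_{ik}c(\varphi)$. Hence $a_iD_kc=a_kD_ic$, so $D_kc=a_k\tilde c$ with $\tilde c=\sum_ka_kD_kc/|a|^2$. Applying $D_k$ to the definition of $\Lambda$, and using $D_\psi a_k=-c(a_k\psi)$, we get
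\begin{equation}
D_k\Lambda=a_k\,[D\tilde c+\tilde c\otimes c]+a'_k\,[c\otimes\tilde c-\tilde c\otimes c],
\label{eq:DLambda}
\end{equation}
where $D\tilde c$ stands for $(\varphi,\psi)\mapsto D_\psi\tilde c(\varphi)$. A compact subset of $\Omega$ stays in $\Omega$ when $v$ changes slightly, so $D_k\Lambda=0$ on $\Omega$. As $a$ and $a'$ are independent there, both brackets vanish on $\Omega$.

Choose remote $\varphi_1,\varphi_2$ with $c(\varphi_i)\ne0$ and $\supp\varphi_1\times\supp\varphi_2\subset\Omega$. The second bracket shows that
\[
\beta(v)=\tilde c(\varphi_i)/c(\varphi_i)
\]
is the same for $i=1,2$. The closed double cones with apex $m$ spanned by the two supports meet only at $m$. Every remote function is therefore a finite sum of functions $\psi$ with $\supp\varphi_i\times\supp\psi\subset\Omega$ for one value of $i$. For such a $\psi$, the vanishing of the two brackets and of $\Lambda$ gives
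\[
\tilde c(\psi)=\beta c(\psi),\qquad D_\psi\tilde c(\varphi_i)=-c(\psi)\tilde c(\varphi_i),\qquad D_\psi c(\varphi_i)=-c(\psi)c(\varphi_i).
\]
Thus $\tilde c=\beta c$, and $D_\psi\beta=0$ for all remote $\psi$. By Lemma~\ref{lem:move}, $\beta$ is constant. With Eq.~\eqref{eq:DLambda} we obtain
\begin{equation}
D_kc=\beta a_kc,\qquad D_k\Lambda=\beta a_k\Lambda .
\label{eq:transport}
\end{equation}

\emph{Step 3: transport.} Let $E_h(y)=\exp\beta[h\cdot y-W_v(h)]$. By Eq.~\eqref{eq:transport}, near any pair $y,y'\ne m(v)$ and for small $h$, we have $\Lambda_{v_h}=E_h(y)\Lambda_v$. Equation~\eqref{eq:wedge} at $v_h$ shows that $\Lambda_v$ is annihilated there by
\[
(y-m')\wedge(y'-m')=y\wedge y'+m'\wedge(y-y')
\]
for all $m'=m(v_h)$. These points fill an open set and $d\ge2$, so $(y-y')\Lambda=0$. It follows that $\Lambda$ vanishes on test functions that vanish on the diagonal. Hence
\begin{equation}
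\Lambda(\varphi,\psi)=\zeta(\varphi\psi)
\label{eq:zeta}
\end{equation}
for a distribution $\zeta$ on $\R^d\setminus\{m\}$, and $D_k\zeta=\beta a_k\zeta$.

We now extend $c$ and $\zeta$ across $m$. Let $h$ range over a small ball. For a given $y$, the set of $h$ with $m(v_h)\ne y$ is this ball minus at most one point, so it is connected. On this set, the germ at $y$ of $c_{v_h}/E_h$ does not depend on $h$, by Eq.~\eqref{eq:transport}. These germs define a Radon measure $\mu_v$ on $\R^d$ that extends $c_v$. It is supported in $Y$, hence finite. The same construction extends $\zeta$. Two fixed values of $h$ suffice to cover $\R^d$, so both extensions are smooth in $v$. By construction, for small $h$,
\begin{equation}
\mu_{v_h}=E_h\mu_v,\qquad\zeta_{v_h}=E_h\zeta_v\qquad\text{on }\R^d .
\label{eq:mu}
\end{equation}

\emph{Step 4: exponential weights.} Differentiating Eq.~\eqref{eq:mu} in any direction $\psi$ gives
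\begin{equation}
(D_\psi\mu-\psi\zeta)_{v_h}=E_h\big[(D_\psi\mu-\psi\zeta)_v-\beta\,D_\psi W_v(h)\,\mu_v\big].
\label{eq:cov}
\end{equation}
If $\psi$ is remote and $h$ is small enough, then by Eq.~\eqref{eq:transport}
\[
\beta D_\psi W_v(h)=\int_0^1\beta\,h\cdot T_{v_{th}}(\psi)\,\dd t=\mu_{v_h}(\psi)-\mu_v(\psi).
\]
The distribution $\Delta=D_\psi\mu-\psi\zeta+\mu(\psi)\mu$ thus satisfies $\Delta_{v_h}=E_h\Delta_v$. By Eq.~\eqref{eq:zeta}, $\Delta_v$ is supported at $m(v)$ and $\Delta_{v_h}$ at $m(v_h)$. Taking $h\ne0$ gives $\Delta=0$.

Near $Y$, an arbitrary $\psi$ is the sum of a function remote for $v$ and a function remote for $v_h$. Apply the previous result to each part, using Eq.~\eqref{eq:cov} for the second. We find
\[
D_\psi\mu=\psi\zeta-\kappa(\psi)\mu
\]
for some number $\kappa(\psi)$, equal to $\mu(\psi)$ when $\psi$ is remote.

For $\psi=1$ the left side vanishes by (H1), so $\zeta=\kappa(1)\mu$. For $\psi=a_k$ the left side is $\beta a_k\mu$ by Eq.~\eqref{eq:mu}, so $(\kappa(1)-\beta)a$ is constant on $\supp\mu$. This support has at least two points, whence $\kappa(1)=\beta$. Therefore $D_\psi(\e^{-\beta v}\mu)=-\kappa(\psi)\e^{-\beta v}\mu$, which integrates to
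\[
\mu_v=\frac{\e^{\beta v}\rho}{Z(v)},\qquad D_\psi Z=\kappa(\psi)Z,
\]
with $\rho$ a fixed finite signed measure and $Z$ smooth and nonzero. Note that $Z(v+t)=\e^{\beta t}Z(v)$ for constant $t$.

\emph{Step 5: the mean.} Put $\hat y=(1,y)$ and $\hat m=(1,m)$. Let $\Phi(t)=\e^{\beta t}/\beta$ if $\beta\ne0$, and $\Phi(t)=t$ if $\beta=0$. The vector $G=\rho(\Phi(v)\hat y)-Z\hat m$ satisfies, for remote $\psi$,
\[
D_\psi G=Z\mu(\psi\hat y)-Z\mu(\psi)\hat m-Z\,(0,\mu(\psi a))=0 .
\]
By Lemma~\ref{lem:move} it is constant. Compare $v$ with $v+t$. If $\beta\ne0$ we get $G=\e^{\beta t}G$, so $G=0$. If $\beta=0$ we get $\rho(\hat y)=0$. In both cases, locally,
\begin{equation}
Z\hat m=X(v):=\rho(\Phi(v)\hat y)-G,\qquad\text{and hence}\qquad Z\,T=a\,\e^{\beta v}\rho .
\label{eq:local}
\end{equation}

\emph{Step 6: continuation.} The vector $X$ is defined on all of $C^\infty(\R^d)$ and is real-analytic along lines. Its first component extends $Z$. Follow any segment in $\cV$ starting from $v$. Suppose it has a first point $v'$ with no neighbourhood on which $Z\ne0$ and Eq.~\eqref{eq:local} holds.

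By continuity, $ZT=a\e^{\beta v'}\rho$ at $v'$. Since $\rho$ is not carried by one point, $Z(v')\ne0$. The matrix $\chi=\rho(a\otimes a\,\e^{\beta v'})/Z$ is invertible, so $\rho$ is not carried by a line through $m(v')$. Thus $v'$ is spread, and Steps 1 to 5 give a similar vector $X'$ near $v'$. The product $X\wedge X'$ vanishes on an open set, and so everywhere by analyticity. Hence $X$ is parallel to $\hat m$ near $v'$, a contradiction. So $Z\ne0$ and Eq.~\eqref{eq:local} hold on all of $\cV$, and every $v$ is spread.

If $\beta$ were zero, $\rho(\hat y)=0$ would make $Z(v_h)$ constant and $m(v_h)$ affine in $h$, which is impossible. Therefore $\beta\ne0$ and (G) holds.

\subsection{No Hybrid Case}

Suppose now that no element of $\cV$ is spread, but that $F_v\ne\emptyset$ for some $v$. We derive a contradiction.

At $v$ and all nearby points, $F_v$ is non-empty and lies on a line through $m$. Since $c$ is a measure, $T(\psi)=c(a\psi)$ is parallel to this line for every remote $\psi$. Fix a remote $\psi_0$ with $T(\psi_0)\ne0$. The direction $e=T(\psi_0)/|T(\psi_0)|$ is smooth in $v$. Let $n$ be a unit vector orthogonal to $e$, chosen locally as a smooth function of $e$.

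The distribution $n\cdot T$ is supported at $m$. Its products with the $a_j$ are measures, so its order is at most one. It vanishes on constants, and $n\cdot T(a_k)=(\chi n)_k$. Hence, for every such choice of $n$,
\begin{equation}
n\cdot T(\varphi)=\chi n\cdot\nabla\varphi(m).
\label{eq:normal}
\end{equation}
Differentiating at a point where $\nabla\varphi(m)=0$, we obtain
\begin{equation}
n\cdot D^2m(\varphi,\psi)=\chi n\cdot\nabla^2\varphi(m)\,T(\psi)-D_\psi n\cdot T(\varphi).
\label{eq:normal2}
\end{equation}

Let $r=n\cdot a$ and $s=e\cdot a$, and fix a remote $\psi_1$ with $T(s\psi_1)=c(s^2\psi_1)e\ne0$. At all nearby points,
\begin{equation}
T(rs)=0,\qquad T(r\psi_1)=0 .
\label{eq:two}
\end{equation}
The second identity holds because $r=0$ on $F_v$. In the first, the components orthogonal to $e$ vanish by Eq.~\eqref{eq:normal}, while alignment gives $e\cdot T(rs)=n\cdot T(s^2)=0$.

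Freeze $\varphi=rs$ and $\psi=r\psi_1$ at the base point, so that $T(\varphi)=T(\psi)=0$ and $\nabla^2\varphi\,e=n$. Comparing Eq.~\eqref{eq:normal2} for the pairs $(\varphi,\psi_0)$ and $(\psi_0,\varphi)$ gives
\[
e\cdot D_\varphi n=-n\cdot\chi n .
\]
The same comparison for $(\psi,\psi_0)$ and $(\psi_0,\psi)$, made with any normal field $n'$, gives $e\cdot D_\psi n'=0$. Thus $n'\cdot D_\psi e=0$ for all $n'\perp e$, so $D_\psi e=0$ and $D_\psi n=0$.

Now differentiate the first identity of Eq.~\eqref{eq:two} along $\psi$. Since $m$, $e$ and $n$ are stationary in that direction, $D^2m(\varphi,\psi)=0$. Differentiate the second along $\varphi$. Since $a=se$ on $F_v$,
\[
D^2m(\psi,\varphi)=-T\big((D_\varphi n\cdot a)\psi_1\big)=(n\cdot\chi n)\,T(s\psi_1)\ne0 .
\]
This contradicts the symmetry of $D^2m$.

The only remaining possibility is that $F_v=\emptyset$ for all $v$. Then $T$ is supported at $m$, and the argument leading to Eq.~\eqref{eq:normal} applies to every vector $n$. This is (O), and Proposition~\ref{prop:single} is proved.

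\subsection{The First-Order Condition}

Assume (O). Let $m(v)=y$, and let $v'\in\cV$ satisfy $\nabla v'(y)=\nabla v(y)$. Along the segment from $v$ to $v'$, demand solves $\dot m=\chi(t)\nabla(v'-v)(m)$. The constant $y$ is a solution, so $m(v')=y$ by uniqueness.

Now take any $v,v'\in\cV$, and put $y=m(v')$ and $h=\nabla v'(y)-\nabla v(y)$. By the above, $m(v_h)=y$. The range $O_q$ of $m$ is therefore the open set $\{m(v_h):h\in\R^d\}$, whatever $v$. If also $m(v)=y$, injectivity gives $h=0$. We may thus define $g$ on $O_q$ by $g(m(v))=-\nabla v(m(v))$, and
\begin{equation}
m(v)=y\iff y\in O_q\ \text{ and }\ \nabla v(y)+g(y)=0 .
\label{eq:foc}
\end{equation}
From $g(m(v_h))=-\nabla v(m(v_h))-h$ we see that $g$ is smooth and that
\begin{equation}
\nabla^2v+\nabla g=-\chi^{-1}\quad\text{at }m(v).
\label{eq:hess}
\end{equation}
In particular the Jacobian $\nabla g$ is symmetric.

\section{Varying the Budget}
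\label{app:vary}

We first recall the classical form of the symmetry condition~\cite{samuelson}. Let $\theta=m\cdot\dd q$ and
\[
\Xi=\sum_{i,j}S_{ij}\,\dd q_j\wedge\dd q_i=\dd\theta-\theta\wedge\big((q\cdot\nabla_qm)\cdot\dd q\big).
\]
Then $\theta\wedge\Xi=\theta\wedge\dd\theta$. Contraction with the vector $q$ gives $1$ on $\theta$ and $0$ on $\Xi$, so it maps $\theta\wedge\Xi$ to $\Xi$. Hence
\begin{equation}
S=S^\top\iff\theta\wedge\dd\theta=0 .
\label{eq:frob}
\end{equation}
This condition is unchanged when $\theta$ is multiplied by a nonvanishing function. We shall also use repeatedly that, for $M\ge3$, a two-form whose product with every one-form vanishes is zero.

In the next three subsections the rule is tame and $S$ is symmetric everywhere. This covers part (a) of Theorem~\ref{thm:main}, where tameness is automatic. By Lemma~\ref{lem:align} and Proposition~\ref{prop:single}, each budget is of type (G) or (O). The set $Q_G$ of budgets of type (G) is open, because by (H2) being spread is also an open condition in $q$.

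\subsection{The Gibbs Family}

Suppose that $Q_G\ne\emptyset$, and write $a=x-m$. For $q\in Q_G$ let $\pi=\e^{\beta u}\rho_q/\rho_q(\e^{\beta u})$, where $\beta=\beta(q)$. Direct differentiation gives
\begin{equation}
T(\varphi)=\beta\,\pi(a\varphi),\qquad D^2m(x_j,x_k)=\beta\,T(a_ja_k).
\label{eq:third}
\end{equation}
Since $m(v_h)$ is not affine in $h$, some $T(a_ja_k)$ is nonzero for some $u$. The second identity then shows that $\beta(q)$ is smooth. Writing $\varphi=\varphi(m)+\sum_ia_i\varphi_i$ with $\varphi_i=\int_0^1\partial_i\varphi(m+ta)\,\dd t$, the first gives $\pi(\varphi)=\varphi(m)+\beta^{-1}\sum_iT_i(\varphi_i)$. So $\pi$ is smooth in $q$. The same is true of $\rho_q$ if we normalize it by $\rho_q(\e^{\beta u_*})=1$ for a fixed $u_*$.

Define $\omega_f$ by Eq.~\eqref{eq:omega}. At each $q\in Q_G$ these one-forms fill the cotangent space. Otherwise $(h\cdot x)\rho_q=0$ for some $h\ne0$. This would give $h\cdot m=0$ for all $u$, so $h\parallel q$ by (H3), contradicting $q\cdot m=1$.

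\emph{The intensity of choice is constant.} The form $\rho_q(\e^{\beta(q)u}x)\cdot\dd q$ is a nonvanishing multiple of $\theta$. At a given $q$, with $f=\e^{\beta u}$, Eq.~\eqref{eq:frob} becomes
\begin{equation}
\omega_f\wedge\dd\omega_f+\beta^{-1}\,\omega_f\wedge\dd\beta\wedge\omega_{f\log f}=0 .
\label{eq:quad}
\end{equation}
This holds for an open set of functions $f$. Replace $f$ by $f(1+t\varphi)$. The first term is quadratic in $t$, so the coefficient of $t^3$ yields
\[
\dd\beta\wedge\big[3\,\omega_{f\varphi}\wedge\omega_{f\varphi^2}-\omega_f\wedge\omega_{f\varphi^3}\big]=0 .
\]
By bounded convergence we may take for $\varphi$ the indicator of a Borel set, which gives $\dd\beta\wedge\omega_f\wedge\omega_{f\varphi}=0$. The forms $\omega_{f\varphi}$ so obtained span the cotangent space, so $\dd\beta\wedge\theta=0$. As $u$ varies, $m$ takes values that are not parallel. Hence $\dd\beta=0$.

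\emph{All budgets are of type} (G). On a component of $Q_G$ the number $\beta$ is constant. The second identity of Eq.~\eqref{eq:third} therefore persists at any boundary point of that component in $Q$. Such a point would be of type (O), so $T(a_ja_k)=0$ there for all $u$. Then $m(v_h)$ would be affine in $h$, which is impossible. Thus $Q_G=Q$.

\emph{The prior is closed.} Equation~\eqref{eq:quad} now says that the quadratic map $f\mapsto\omega_f\wedge\dd\omega_f$ vanishes on an open set, hence identically. By polarization,
\[
\omega_f\wedge\dd\omega_{f'}+\omega_{f'}\wedge\dd\omega_f=0 .
\]
If $\omega_f=0$ at $q$, it follows that $\dd\omega_f=0$ at $q$. So $\dd\omega_f=\mathcal A(\omega_f)$ at $q$, for a linear map $\mathcal A$ from one-forms to two-forms with $\epsilon\wedge\mathcal A(\epsilon)=0$ for every $\epsilon$.

In a basis $(\epsilon_i)$ we can then write $\mathcal A(\epsilon_i)=\tau_i\wedge\epsilon_i$, and polarization gives $(\tau_i-\tau_j)\wedge\epsilon_i\wedge\epsilon_j=0$. The $k$-th component of $\tau_i$ is thus the same for all $i\ne k$. These common values define a one-form $\tau$ such that
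\[
\dd\omega_f=\tau\wedge\omega_f\qquad\text{for all }f .
\]
This linear system determines $\tau$ uniquely, so $\tau$ is smooth in $q$. Exterior differentiation gives $\dd\tau\wedge\omega_f=0$ for all $f$, so $\dd\tau=0$. Since $Q$ is convex, $\tau=\dd\sigma$ for some function $\sigma$. Replacing $\rho_q$ by $\e^{-\sigma(q)}\rho_q$ makes every $\omega_f$ closed and leaves $m$ unchanged. The rule is Gibbs.

\subsection{The Optimizing Family}

Suppose that every budget is of type (O). Let $\mathcal O$ be the set of pairs $(q,x)$ such that $x=m(q,u)$ for some $u$. By the inverse function theorem applied to $(q,h)\mapsto(q,m(q,u+h\cdot y))$, it is open in $\{q\cdot x=1\}$, and the field $g$ of Eq.~\eqref{eq:foc} is smooth on it.

Take good $M$ as num\'eraire. Write $x=(y,z)$ and $z=w-p\cdot y$, with $p\in\R^d$ the remaining prices, and use $(x,p)$ as coordinates on $\mathcal O$. Equation~\eqref{eq:foc} reads
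\begin{equation}
\nabla_yu-p\,\partial_zu+g(x,p)=0 .
\label{eq:foc2}
\end{equation}
In a compensated change, $\dd w=y\cdot\dd p$ and $\dd z=-p\cdot\dd y$. Differentiating Eq.~\eqref{eq:foc2} and using Eq.~\eqref{eq:hess}, we find that the upper $d\times d$ block of the Slutsky matrix is, up to a positive factor,
\begin{equation}
\chi\,\big(\partial_pg-\partial_zu\;\mathrm{Id}\big).
\label{eq:block}
\end{equation}
Adding to $u$ a small quadratic form in $y-m$ leaves $m$ fixed and makes $\chi$ range over an open set of symmetric matrices. So $\chi\,\partial_pg$ is symmetric for every symmetric $\chi$. Taking $\chi$ of rank one shows that $\partial_pg=-\gamma\,\mathrm{Id}$ for a scalar $\gamma$. For $i\ne j$ we have $\partial_{p_j}\gamma=-\partial_{p_i}\partial_{p_j}g_i=0$. Hence
\[
g=\alpha-\gamma p,
\]
where $\alpha\in\R^d$ and $\gamma$ are constant on each component of the fibre $\{q:(q,x)\in\mathcal O\}$.

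Such a component is open in the convex set $Q_x=\{q\in Q:q\cdot x=1\}$. It is also closed. Indeed, let $q_n\to q_\infty\in Q_x$ with $q_n$ in the component. Choose $u\in\cU$ satisfying Eq.~\eqref{eq:foc2} at $(x,p_\infty)$ with $g=\alpha-\gamma p_\infty$, which is possible because $\cV$ is stable under linear terms. Then $u+h_n\cdot y$ satisfies it at $(x,p_n)$ for some $h_n\to0$. So $m(q_n,u+h_n\cdot y)=x$, and $m(q_\infty,u)=x$ by continuity.

Each fibre is therefore empty or equal to $Q_x$. If $\cX$ is the open set of baskets that are ever chosen, the range of $m(q,\cdot)$ is $B_q\cap\cX$, and $\alpha,\gamma$ are smooth functions on $\cX$.

The one-form $\Theta=\alpha\cdot\dd y+\gamma\,\dd z$ restricts on each budget to $g\cdot\dd y$, which is closed by Eq.~\eqref{eq:hess}. Thus $(q\cdot\dd x)\wedge\dd\Theta=0$ at $x$ for all $q\in Q_x$. These $q$ span $\R^M$, so $\dd\Theta=0$. Every $x\in\cX$ lies on exactly one budget $q=(1/w,\dots,1/w)$ with $0<w<L$. For a fixed utility, the map sending $(w,h)$ to $m(v_h)$ on that budget is a diffeomorphism from $(0,L)\times\R^d$ onto $\cX$. So $\cX$ is simply connected, and $\Theta=\dd u_0$ for a smooth $u_0$.

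Finally, let $v_0$ be the restriction of $u_0$ to $B_q\cap\cX$. The gradient of $v+v_0$ at $m(v_h)$ is $-h$. For $h\ne0$ and $t>0$,
\[
\frac{\dd}{\dd t}(v+v_0)\big(m(v_{th})\big)=-t\,h\cdot\chi h<0 .
\]
Since the points $m(v_h)$ exhaust $B_q\cap\cX$, the basket $m(v)$ is the unique maximizer. The rule is optimizing.

\subsection{Signs}
\label{app:signs}

In the Gibbs case, $\rho_q(\e^{\beta u})$ never vanishes on the connected set $Q\times\cU$. Changing the sign of $\rho$ if needed, we take it positive.

Suppose that $S(q,\cdot)$ is negative semi-definite. By Lemma~\ref{lem:align}(iii) and Eq.~\eqref{eq:third}, $\beta|a|^2\pi$ is a positive measure. So $\beta\rho_q\ge0$ away from $m(q,u)$. As $m$ varies with $u$, we have $\beta\rho_q\ge0$ everywhere. Together with $\rho_q(\e^{\beta u})>0$, this gives $\beta>0$ and $\rho_q\ge0$. The argument uses only the budget $q$. This proves part (a).

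Suppose instead that $\cU=\cU_{\rm inc}$, so that $\cV=C^\infty(\R^d)$. Case (O) is impossible, because $\nabla^2v$ can be changed arbitrarily at fixed $m$ while the right side of Eq.~\eqref{eq:hess} is negative definite. In case (G), $\rho_q(f)>0$ for every smooth positive $f$, so $\rho_q\ge0$. Then $\chi$ is $\beta$ times a covariance matrix, and (H3) gives $\beta>0$. This proves part (c).

\subsection{Converse Statements and the Meaning of the Prior}
\label{app:converse}

For a Gibbs rule, $\theta$ is a nonvanishing multiple of the closed form $\omega_f$ with $f=\e^{\beta u}$, so Eq.~\eqref{eq:frob} gives symmetry. For an optimizing rule, Eq.~\eqref{eq:foc2} holds with $g=\nabla_yu_0-p\,\partial_zu_0$. Differentiating it with respect to $h$ gives Eq.~\eqref{eq:hess}, so $\chi$ is symmetric. The block in Eq.~\eqref{eq:block} is then $-\partial_z(u+u_0)\chi$. It is symmetric, and so is $S$ because $Sq=S^\top q=0$. This completes part (b) and the proof of Theorem~\ref{thm:main}.

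Next take $\beta>0$ and the prior of Eq.~\eqref{eq:density}, with $r$ smooth, positive and non-decreasing. Let $F(y,z)=r\e^{\beta u}$ on non-negative baskets, and $F=0$ elsewhere. Put $Z=\int F(y,w-p\cdot y)\,\dd y$. The operator $\partial_{p_j}+m_j\partial_w$ acts on $F(y,w-p\cdot y)$ as $-(y_j-m_j)\partial_w$. Hence, for $\xi\in\R^d$ and $p_M=1$,
\[
\sum_{i,j\le d}\xi_iS_{ij}\xi_j=-\frac1Z\,\frac{\partial}{\partial w}\int\big(\xi\cdot(y-m)\big)^2F(y,w-p\cdot y)\,\dd y ,
\]
with $m$ held fixed in the derivative. This is the fluctuation-response formula of Ref.~\cite{gbb}. The integrand is non-decreasing in $w$, so the block, and with it $S$, is negative semi-definite.

Lastly, let $\rho$ be any positive prior. For $f$ vanishing near the origin, $\omega_f$ is zero once all the $q_i$ are large. Its integral $R_q(f)$ from $q$ to that region does not depend on the path. Integration along a ray gives
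\[
R_q=\int_1^\infty\rho_{tq}\,\frac{\dd t}{t},
\]
a positive measure carried by $\{q\cdot x<1\}$. If $q'<q$ in every coordinate, integration along the segment from $q'$ to $q$ shows that $R_{q'}-R_q$ is carried by $\{q\cdot x>1\}$. The $R_q$ are therefore the restrictions to $\{q\cdot x<1\}$ of one measure $R$. The displayed formula disintegrates $R$ along parallel budgets, with conditional measures proportional to $\rho_{tq}$.

\section{Selfish Herding}
\label{app:herd}

We prove Proposition~\ref{prop:herd} in the coordinates of Appendix~\ref{app:single}. Put $b_j(y)=\partial J(y,m)/\partial m_j$ and $A_{ij}=\beta\,\mathrm{Cov}_\pi(y_i,b_j)$. Regularity means that $\mathrm{Id}-A$ is invertible. Differentiating Eq.~\eqref{eq:mf} gives
\[
T(\varphi)=\beta\,(\mathrm{Id}-A)^{-1}\pi(a\varphi).
\]
Suppose that alignment holds for all utilities near $u$. The density of $\pi$ is positive around $m$, so every vector is an eigenvector of $(\mathrm{Id}-A)^{-1}$. Thus $A$ is a multiple of the identity for all these utilities.

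Let $\varphi$ be smooth and orthogonal in $L^2(\pi)$ to the affine functions. Then $T(\varphi)=0$, so for $i\ne j$
\[
0=D_\varphi A_{ij}=\beta^2\,\pi\big(a_i\,(b_j-\pi(b_j))\,\varphi\big).
\]
Such $\varphi$ are dense in the orthogonal complement of the affine functions. Hence $a_i(b_j-\pi(b_j))$ is affine in the interior of $Y$. It vanishes where $a_i=0$, so it is a multiple of $a_i$, and $b_j$ is constant. This holds for every $j$ because $d\ge2$, which contradicts the presence of feedback.

Alignment therefore fails at utilities $u'$ arbitrarily close to $u$. The proof of Lemma~\ref{lem:align}(i) is local and applies to the branch, which gives the first claim.

For the second, note that $T$ is a measure. The argument of Corollary~\ref{cor:law} then shows that at $u'$ there are $\xi$ and $\lambda>0$ with $\xi\cdot\Sigma(\lambda)\xi<0$. Appendix~\ref{app:align} provides, for every $t>0$, a utility in $\cU$ that agrees with $u'$ on $B_q$ and raises the marginal utility of money there by $t\lambda$. It has the same regular solution at $q$, with Slutsky matrix $S(q,u')-t\Sigma(\lambda)$. For large $t$ its quadratic form is positive on $\xi$.

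\end{document}
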